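\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Strong laws for the optimal matching cost]{Strong laws of large numbers for the optimal matching cost of Gaussian and other light tailed sample clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
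\maketitle

\begin{abstract}
Matching a sample from an unbounded distribution requires moving its extreme points, and these points dominate the cost once the exponent $p$ exceeds the dimension $d$. For Gaussian samples the order of the expected cost in this regime is known, but the existence of a limiting constant has remained open. We prove that the constant exists for all $p>d\ge2$, and that the normalized cost converges to it almost surely and with all moments. The result holds both for transporting a sample to its law and for matching two independent samples. It covers densities $e^{-V}$ with a smooth potential of power growth, without any symmetry or convexity. In each of the two problems, the cost is asymptotic to a universal constant times the integral of $|\nabla V|^{d-1-p}$ over the level set $\{V=\log n\}$.
\end{abstract}

\section{Introduction}

\subsection{Unbounded samples and the layered structure of the matching cost}

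How well a sample represents a distribution can be measured by the cost of transporting one onto the other. Let $X_1,X_2,\dots$ and $X_1',X_2',\dots$ be independent points of $\R^d$ with a common law $\mu$, and let $\mu_n$ be the empirical measure of $X_1,\dots,X_n$. The optimal matching problem asks for the asymptotics of
\begin{equation}\label{e:costs}
T_n^{(1)}:=nW_p^p(\mu_n,\mu)\qquad\text{and}\qquad T_n^{(2)}:=\min_{\sigma}\sum_{i=1}^n|X_i-X'_{\sigma(i)}|^p ,
\end{equation}
where $W_p$ is the Wasserstein distance and $\sigma$ ranges over the permutations of $\{1,\dots,n\}$.

If $\mu$ is uniform on a cube, the cost is spread over the whole sample. For unbounded laws this can fail completely. Consider the standard Gaussian density $f$, which near a sphere of large radius $R$ changes by a factor $e$ over a distance $1/R$. Let $R_n\sim\sqrt{2\log n}$ be the radius at which a cube of side $1/R_n$ holds one point on average. About $R_n^{2(d-1)}$ such cubes cover the sphere of radius $R_n$. Heuristically, they and their neighbors contribute as follows.
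\begin{itemize}
\item At depth $h/R_n$ below the sphere, a cube holds about $e^h$ points at spacing $e^{-h/d}/R_n$. It contributes roughly $e^{-h(p/d-1)}R_n^{-p}$.
\item On the sphere, a cube contributes a random amount of order $R_n^{-p}$.
\item At height $h/R_n$ above the sphere, a cube is occupied with probability about $e^{-h}$. A point in it has to travel a distance of order $h/R_n$.
\end{itemize}
When $p>d$, these contributions are summable in $h$ on both sides. The cost should therefore be carried by a thin layer at the edge of the cloud, and have order $(\log n)^{d-1-p/2}$. Since the layer contains only about $(\log n)^{d-1}$ cubes, any averaging takes place very slowly.

\subsection{Optimal matching and limiting constants}

For uniform samples, the order of \eqref{e:costs} goes back to \cite{AKT}. Limiting constants were obtained in \cite{BB,DSS,GT} for $d\ge3$ and in \cite{AST} for $p=d=2$; see \cite{HWWM} for recent work in the plane, and \cite{DFM} for almost sure bounds in terms of covering dimension.

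The one-dimensional Gaussian problem is treated in \cite{BL}. Ledoux \cite{Ledoux} initiated its systematic study in higher dimensions. His upper bound $(\log n)^2$ for $p=d=2$ was shown to be sharp by Talagrand \cite{Tal}, and the constant in that case was found in \cite{CP}. The order $n^{1-p/d}$ for $p<d$ and $d\ge3$ is proved in \cite{LZ}. The work closest to ours is that of Caglioti, Goldman, Pieroni and Trevisan \cite{CGPT}. For a class of radial laws containing the Gaussian, they determine the order of the expected cost for all $p$ and $d$, and they identify the prefactor when $p\le d$. For $p>d$ only the order is obtained. To our knowledge, the existence of a limit has been open for every $p>d\ge2$, even in expectation and even for the standard Gaussian law.

The purpose of this paper is to settle this problem. We show that, for a large class of densities $e^{-V}$ and $i=1,2$,
\[
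T_n^{(i)}\sim c^{(i)}(p,d)\int_{\{V=\log n\}}|\nabla V|^{d-1-p}\dd\Hd\qquad\text{a.s.}
\]
The constants do not depend on $V$. They come from a matching problem for a Poisson process of intensity $e^{-y_d}\dd y$, rather than from the homogeneous problem that governs $p\le d$.

\subsection{Organization of the paper}

Section \ref{s:prelim} introduces the densities and the finite problems that define the constants. Sections \ref{s:one} and \ref{s:two} state the strong laws for one and two samples, with examples. All proofs are in Section \ref{s:proof}.

Our strategy is borrowed from Thomas and Owada \cite{TO}, who proved strong laws for the Euler characteristic of extreme sample clouds. They rescale the edge of the cloud to an exponential profile. Because their normalization may be only logarithmic, they then trap all sample sizes between $e^{m^\gamma}$ and $e^{(m+1)^\gamma}$ by two monotone bounds, and apply the Borel--Cantelli lemma in $m$. They trace this device to \cite[Chapter 3]{Penrose}.

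Unlike a simplex count, the matching cost is neither monotone in the sample nor a sum of local terms. We therefore compare it with an average of transport problems in sliding windows, where mass may be left unmatched at a price. These problems are local and Lipschitz in the sample, so the trapping argument applies to them. The same average bounds the cost from below and from above, because a Hardy inequality lets the dense interior absorb the unmatched mass cheaply. Several ingredients are known: penalized marginals come from unbalanced transport \cite{LMS}, lower bounds by relaxed local problems appear in \cite{BB,DSS}, the comparison with negative Sobolev norms is from \cite{Peyre,Ledoux}, and dyadic estimates go back to \cite{AKT}.

We do not obtain a closed form for the constants, and we do not study fluctuations. A central limit theorem seems plausible, but would need finer control of the dependence between windows.

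\section{Preliminaries}\label{s:prelim}

Throughout, $d\ge2$ and $p>d$. The law $\mu$ has density $f=e^{-V}$, where $V:\R^d\to\R$ is continuous. We assume that there are $\tau>0$ and $R_0,C_0\ge1$ such that $V$ is $C^2$ in a neighborhood of $\{|x|\ge R_0\}$, and on that set
\begin{description}
\item[V1] $C_0^{-1}|x|^\tau\le V(x)\le C_0|x|^\tau$,
\item[V2] $C_0^{-1}|x|^{\tau-1}\le|\nabla V(x)|\le C_0|x|^{\tau-1}$,
\item[V3] $\|\nabla^2V(x)\|\le C_0|x|^{\tau-2}$.
\end{description}
This class contains every nondegenerate Gaussian law, the densities proportional to $e^{-|x|^\tau/\tau}$ for all $\tau>0$, and every polynomial potential whose leading form is positive away from the origin. Define the decay length $a(x):=1/|\nabla V(x)|$ for $|x|\ge R_0$, and $a(x):=1$ otherwise. For large $t$, put
\begin{equation}\label{e:b}
b(t):=\int_{\{V=t\}}|\nabla V|^{d-1-p}\dd\Hd .
\end{equation}

We write $g\alpha$ for the measure with density $g$ with respect to $\alpha$. For measures $\alpha,\beta$ of equal finite mass and finite $p$th moments, let
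\[
W(\alpha,\beta)^p:=\inf\Big\{\int|x-y|^p\dd\pi:\ \pi\text{ has marginals }\alpha,\beta\Big\}.
\]
The function $W$ satisfies the triangle inequality, and $W^p$ is positively homogeneous and subadditive in the pair $(\alpha,\beta)$. With $\eta_n:=\sum_{i\le n}\delta_{X_i}$ and $\eta_n':=\sum_{i\le n}\delta_{X_i'}$, we have $T_n^{(1)}=W(\eta_n,n\mu)^p$ and $T_n^{(2)}=W(\eta_n,\eta_n')^p$.

For $\ell\in\N$, let $\chi(y):=(1-|y|/\ell)_+$ and $U:=\{|y|<\ell\}$. Set $I_\ell:=\int\chi\dd y=|U|/(d+1)$.

\begin{definition}\label{d:J}
For locally finite measures $\alpha,\beta$ on $\R^d$, the \emph{window cost} is
\[
J_\ell(\alpha,\beta):=\inf\Big\{\int|x-y|^p\dd\pi+\ell\int g^p\dd\alpha+\ell\int (g')^p\dd\beta\Big\}.
\]
The infimum is over triples $(\pi,g,g')$ in which $0\le g,g'\le\chi$ are Borel functions and $\pi$ has marginals $(\chi-g)\alpha$ and $(\chi-g')\beta$.
\end{definition}

For $h\in\R$, let $\lambda^h(\mathrm{d}y):=e^{-h-y_d}\dd y$, and let $\Pi^h,\widetilde\Pi^h$ be independent Poisson processes of intensity $\lambda^h$. Define
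\[
j_\ell^{(1)}(h):=\E J_\ell(\Pi^h,\lambda^h),\qquad j_\ell^{(2)}(h):=\E J_\ell(\Pi^h,\widetilde\Pi^h),\qquad
c_\ell^{(i)}:=\frac1{I_\ell}\int_{-3\ell}^{3\ell}j_\ell^{(i)}(h)\dd h .
\]
These numbers depend only on $p$, $d$ and $\ell$.

\section{One sample case}\label{s:one}

We begin with the distance between the empirical measure and the underlying law.

\begin{theorem}\label{t:one}
Let $p>d\ge2$. The limit $c^{(1)}(p,d):=\lim_{\ell\to\infty}c_\ell^{(1)}$ exists and lies in $(0,\infty)$. For every density satisfying \textbf{V1}--\textbf{V3}, as $n\to\infty$,
\[
\frac{nW_p^p(\mu_n,\mu)}{b(\log n)}\to c^{(1)}(p,d)\qquad\text{a.s.\ and in $L^k$ for every $1\le k<\infty$.}
\]
\end{theorem}

\begin{example}\label{ex:gauss}
Let $\mu$ be Gaussian with invertible covariance matrix $\Sigma$. Parametrizing the level sets by the unit sphere gives
\[
\frac{nW_p^p(\mu_n,\mu)}{(2\log n)^{d-1-p/2}}\to c^{(1)}(p,d)\sqrt{\det\Sigma}\int_{S^{d-1}}|\Sigma^{-1/2}\omega|^{d-p}\dd\Hd(\omega)\qquad\text{a.s.}
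\]
The expectations converge to the same limit.

This example also shows that the Borel--Cantelli lemma cannot be applied in $n$. Take the standard Gaussian law and $R=\sqrt{2\log n}$. For $0\le y\le R^2$, the quantity $n\mu\{|x|>R+y/R\}$ has order $R^{d-2}e^{-y-y^2/(2R^2)}$. It tends to zero if $y=d\log R$. If $y=K(\log n)^{(d-1)/p}$, then some $X_i$, $i\le n$, lies beyond radius $R+y/R$ with probability $n^{-o(1)}$. At least half of its mass must then travel a distance $(y-d\log R)/R$, so $T_n^{(1)}\ge cK^p(\log n)^{d-1-p/2}$. As $K$ is arbitrary, the deviation probabilities are not summable.
\end{example}

\section{Two sample case}\label{s:two}

For bipartite matching the normalization is the same, and only the constant changes.

\begin{theorem}\label{t:two}
Let $p>d\ge2$. The limit $c^{(2)}(p,d):=\lim_{\ell\to\infty}c_\ell^{(2)}$ exists, and $c^{(1)}\le c^{(2)}\le2^pc^{(1)}$. For every density satisfying \textbf{V1}--\textbf{V3}, as $n\to\infty$,
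\[
\frac1{b(\log n)}\min_\sigma\sum_{i=1}^n|X_i-X'_{\sigma(i)}|^p\to c^{(2)}(p,d)\qquad\text{a.s.\ and in $L^k$ for every $1\le k<\infty$.}
\]
\end{theorem}

\begin{example}
If $f$ is proportional to $e^{-|x|^\tau/\tau}$ with $\tau>0$, then
\[
\frac{T_n^{(2)}}{(\tau\log n)^{d-1+p(1-\tau)/\tau}}\to\Hd(S^{d-1})\,c^{(2)}(p,d)\qquad\text{a.s.}
\]
The exponent can vanish. For two standard Gaussian samples in $\R^3$, the unnormalized cost $\min_\sigma\sum_{i\le n}|X_i-X'_{\sigma(i)}|^4$ converges almost surely to the constant $4\pi c^{(2)}(4,3)$.
\end{example}

\section{Proofs of main theorems}\label{s:proof}

Let $r:=p/(p-1)$. The letters $C,c$ denote positive constants that depend only on $f,d,p$ and may change at each occurrence. Further dependence is shown by subscripts, and $\asymp$ means comparability up to constants $C,c$.

Put $u_m:=e^{\sqrt m}$. The $m$th \emph{block} consists of the integers $n\in[u_{m+1},u_{m+2})$. Suppressing the index $m$, we write
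\[
u:=u_m,\quad v:=u_{m+3},\quad t:=\log u,\quad\lambda:=u\mu,\quad a_t:=t^{1/\tau-1},\quad\Lambda:=t^{d-1},\quad A:=a_t^p\Lambda .
\]
Limits are taken as $m\to\infty$, uniformly over $n$ in the block, with all other parameters fixed. We always assume that $m$ is large. Note that $v/u\to1$.

Let $N,N'$ be unit rate Poisson counting processes, independent of each other and of the samples, with jump times $s_n,s_n'$. Then $P_s:=\eta_{N(s)}$ and $P_s':=\eta'_{N'(s)}$ are Poisson processes of intensity $s\mu$ with independent increments in $s$, and $\eta_n=P_{s_n}$. Both $n-u$ and $v-n$ are at least $cn/\log n$, so Chernoff's bound gives
\begin{equation}\label{e:chernoff}
\P(s_n\notin[u,v])\le2\exp\{-cn/(\log n)^2\}.
\end{equation}
Almost surely, for all large $n$, we therefore have
\begin{equation}\label{e:trap}
s_n,s_n'\in[u,v],\qquad P_u\le\eta_n\le P_v,\qquad P_u'\le\eta_n'\le P_v' .
\end{equation}

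The following fact supplies all the remaining almost sure statements.

\begin{proposition}\label{p:sums}
Suppose that a sequence $(Z_m)$ has one of the following forms, with constants $C_k$ independent of $m$ for every $k\in\N$:
\begin{enumerate}[label=(\alph*)]
\item $Z_m=\sum_i\xi_{m,i}$, with independent nonnegative summands and $\sum_i\E\xi_{m,i}^k\le C_k\Lambda$;
\item $Z_m$ is the integral of $g_m\ge0$ against a Poisson process of intensity $\nu_m$, and $\int g_m^k\dd\nu_m\le C_k\Lambda$.
\end{enumerate}
Then $(Z_m-\E Z_m)/\Lambda\to0$ a.s., and $Z_m/\Lambda$ is bounded in every $L^k$.
\end{proposition}

\begin{proof}
We have $\E|Z_m-\E Z_m|^{2k}\le C_k'\Lambda^k$. This is Rosenthal's inequality in case (a). In case (b) it holds because the cumulants are $\int g_m^k\dd\nu_m$. Since $\Lambda\ge\sqrt m$, the choice $k=3$ gives $\P(|Z_m-\E Z_m|>\eps\Lambda)=O(m^{-3/2})$, which is summable.
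\end{proof}

\subsection{Geometry of the edge of the cloud}

Define the \emph{height} and the unit normal by
\[
h(x):=V(x)-t-d\log a(x),\qquad e(x):=a(x)\nabla V(x),
\]
the latter for $|x|\ge R_0$. Thus $\lambda(\mathrm{d}x)=e^{-h(x)}a(x)^{-d}\dd x$. Let $B:=\{t/2\le V\le2t\}$.

\begin{lemma}\label{l:geom}
Fix $H>0$.
\begin{enumerate}[label=(\roman*)]
\item Both $a/a_t$ and $a_t/a$ are at most $C(1+|h|)^C$ on $\R^d$. Moreover $a\asymp a_t$ on $B$, and $\{|h|\le H\}\subset B$ for large $m$.
\item Uniformly over $|h(z)|\le H$ and $|y|\le H$,
\[
a(z+a(z)y)/a(z)\to1,\qquad h(z+a(z)y)-h(z)-\langle e(z),y\rangle\to0 .
\]
\item $\int_{\{k\le h<k+1\}}a^{-d}\dd x\le C\Lambda(1+|k|)^C$ for every integer $k$.
\item $b(t)\asymp A$ and $b(\log n)/b(t)\to1$. For bounded Borel $g:\R\to\R$ of compact support,
\[
\int a^{p-d}g(h)\dd x=\Big(\int_\R g+o(1)\Big)b(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
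Write $[x]:=(1+|x|)^\tau$. Then $a\asymp[x]^{1/\tau-1}$ and $c[x]-C\le h(x)+t\le C[x]$. Hence $[x]/t$ and $t/[x]$ are at most $C(1+|h(x)|)$, while $[x]\asymp t$ on $B$. On $\{|h|\le H\}$ it follows that $V-t=h+d\log a=O(\log t)$. This proves (i). Part (ii) follows from Taylor's formula, since $a/|x|$ and $a^2\|\nabla^2V\|$ are $O(1/t)$ in the region concerned.

Fix a large constant $t_0>\max_{|x|\le R_0}V(x)$. On $\{V>t_0\}$, the vector field $Y:=a^2\nabla V$ is $C^1$ and satisfies
\begin{equation}\label{e:Y}
|Y|=a,\qquad\langle Y,\nabla V\rangle=1,\qquad|\operatorname{div}Y|+|\langle Y,\nabla\log a\rangle|\le C/V .
\end{equation}
Its flow $\Phi_s$ raises $V$ by $s$. Along the flow, $h$ increases at rate $1+O(1/V)$, which lies in $[1/2,2]$.

Let $\sigma_t$ be the measure $a\Hd$ on $\{V=t\}$, and let $D(x,s):=\det\nabla\Phi_s(x)$. By the coarea formula, $\sigma_{t+s}$ is the image of $D(\cdot,s)\sigma_t$ under $\Phi_s$, and for Borel $G\ge0$,
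\begin{equation}\label{e:coarea}
\int_{\{V>t_0\}}G\dd x=\int\!\!\int_{t_0-t}^\infty G(\Phi_sx)D(x,s)\dd s\,\sigma_t(\mathrm{d}x).
\end{equation}
Liouville's formula and \eqref{e:Y} give, for $V(x)=t$,
\begin{equation}\label{e:distort}
|\log D(x,s)|+\Big|\log\frac{a(\Phi_sx)}{a(x)}\Big|\le C\,|\log(1+s/t)| .
\end{equation}
So the masses of $\sigma_t$ and $\sigma_{t'}$ are comparable whenever $t\asymp t'$. The mass of $\sigma_t$ is the derivative of $|\{V\le t\}|\asymp t^{d/\tau}$, and hence has order $t^{d/\tau-1}=a_t^d\Lambda$. Since $b(t)=\int a^{p-d}\dd\sigma_t$, the first two claims of (iv) follow.

Now use $h$ instead of $s$ as the variable on each flow line in \eqref{e:coarea}. The factors controlled by \eqref{e:distort} are at most $C(1+|h|)^C$, and $\{V\le t_0\}$ contributes $O(1)$. This gives (iii). If $h$ stays bounded, then $s=O(\log t)$, so these factors and $\mathrm{d}h/\mathrm{d}s$ tend to one uniformly. This gives the last claim.
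\end{proof}

For a finite signed measure $\nu$, define the seminorm
\[
\|\nu\|_*:=\sup\Big\{\Big|\int\varphi\dd\nu\Big|:\ \varphi\text{ bounded and Lipschitz},\ \int\varphi\dd\mu=0,\ \int|\nabla\varphi|^r\dd\lambda\le1\Big\}.
\]
Observe that $\|\mu\|_*=0$.

\begin{lemma}\label{l:hardy}
\begin{enumerate}[label=(\roman*)]
\item If $\varphi$ is bounded and Lipschitz with $\int\varphi\dd\mu=0$, then $\int|\varphi/a|^r\dd\lambda\le C\int|\nabla\varphi|^r\dd\lambda$. Consequently,
\begin{equation}\label{e:hardy}
\|g\lambda\|_*^p\le C\int|g|^pa^p\dd\lambda .
\end{equation}
\item Let $\nu_0,\nu_1$ be absolutely continuous measures of equal finite mass and finite $p$th moments. If $\nu_0\ge\eps\lambda$ with $\eps>0$, then $W(\nu_0,\nu_1)\le p\,\eps^{-1/r}\|\nu_1-\nu_0\|_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may replace $\lambda$ by $\mu$ in the first inequality. By \eqref{e:Y}, $-\operatorname{div}(a^{-r}fY)\ge a^{-r}f/2$ outside some ball $\{|x|\le R_1\}$. If $\varphi$ vanishes on this ball, integration by parts yields
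\[
\int|\varphi/a|^r\dd\mu\le2r\int|\varphi/a|^{r-1}|\nabla\varphi|\dd\mu ,
\]
and H\"older's inequality gives the desired bound.

For general $\varphi$, let $\bar\varphi$ be its Lebesgue average over $\{|x|\le2R_1\}$. Multiply $\varphi-\bar\varphi$ by a smooth cutoff that vanishes for $|x|\le R_1$ and equals one for $|x|\ge2R_1$. The previous bound and the Poincar\'e inequality on the larger ball give $\int|(\varphi-\bar\varphi)/a|^r\dd\mu\le C\int|\nabla\varphi|^r\dd\mu$. If $\int\varphi\dd\mu=0$, then $|\bar\varphi|\le\int|\varphi-\bar\varphi|\dd\mu$. Since $a^p$ and $a^{-r}$ are $\mu$-integrable, H\"older's inequality allows us to remove $\bar\varphi$. One more application of H\"older's inequality gives \eqref{e:hardy}.

(ii) This is the argument of \cite{Ledoux}. For bounded Lipschitz $\varphi_0$, put
\[
\varphi_s(x):=\inf_y\{\varphi_0(y)+|x-y|^p/(ps^{p-1})\}.
\]
This function is bounded and Lipschitz in $(s,x)\in[0,1]\times\R^d$, and $\partial_s\varphi_s=-|\nabla\varphi_s|^r/r$ almost everywhere \cite[Section 3.3]{Evans}. By Kantorovich duality \cite{Villani}, $W(\nu_0,\nu_1)^p/p$ is the supremum of $\int\varphi_1\dd\nu_1-\int\varphi_0\dd\nu_0$ over such $\varphi_0$. Let
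\[
\nu_s:=(1-s)^p\nu_0+\big(1-(1-s)^p\big)\nu_1,\qquad x_s:=(1-s)^{p-1}\Big(\eps\int|\nabla\varphi_s|^r\dd\lambda\Big)^{1/r},
\]
and $L:=p\,\eps^{-1/r}\|\nu_1-\nu_0\|_*$. For almost every $s$,
\[
\frac{\mathrm{d}}{\mathrm{d}s}\int\varphi_s\dd\nu_s=p(1-s)^{p-1}\int\varphi_s\dd(\nu_1-\nu_0)-\frac1r\int|\nabla\varphi_s|^r\dd\nu_s\le Lx_s-\frac{x_s^r}r\le\frac{L^p}p .
\]
Integrating over $s\in[0,1]$ completes the proof.
\end{proof}

\subsection{A strong law for the window costs}

\begin{lemma}\label{l:J}
The window cost is invariant under rotations, and $J_\ell(\alpha,\beta)\le\ell(\alpha(U)+\beta(U))$. Moreover,
\[
|J_\ell(\alpha,\beta)-J_\ell(\tilde\alpha,\tilde\beta)|\le p\ell\big(|\alpha-\tilde\alpha|(U)+|\beta-\tilde\beta|(U)\big).
\]
\end{lemma}

\begin{proof}
Invariance is clear, and the choice $\pi=0$ gives the upper bound. For the last claim, use symmetry and pass through $\alpha\wedge\tilde\alpha$. It then suffices to treat $\beta=\tilde\beta$ and $\alpha=\phi\tilde\alpha$ with $0\le\phi\le1$. Put $\Delta:=(\tilde\alpha-\alpha)(U)$.

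If $(\pi,g,g')$ is admissible for $(\alpha,\beta)$, then $(\pi,\phi g+(1-\phi)\chi,g')$ is admissible for $(\tilde\alpha,\beta)$. By convexity, its cost is larger by at most $\ell\Delta$.

Conversely, let $(\pi,g,g')$ be admissible for $(\tilde\alpha,\beta)$. Then $\phi(x)\pi$ has marginals $(\chi-g)\alpha$ and $(\chi-g'-g'')\beta$, where $0\le g''\le\chi-g'$ and $\int g''\dd\beta\le\Delta$. Since $(g'+g'')^p\le(g')^p+pg''$, the cost rises by at most $p\ell\Delta$.
\end{proof}

The window cost is also upper semicontinuous in the positions of the atoms of a counting measure: one moves the coupling with the atoms and multiplies it by a factor close to one. It is therefore measurable in the samples. By Lemma \ref{l:J} and the monotone coupling of Poisson processes, each $j_\ell^{(i)}$ is finite and continuous.

Fix $\ell$, and let $S:=\{|h|\le3\ell\}$ and $S':=\{|h|\le5\ell\}$. Partition $S$ into finitely many Borel sets of diameter at most $a_t/m$, and choose one point in each. For $z\in S$, let $\bar z$ be the chosen point of the piece containing $z$. Put
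\[
\chi_z(x):=\chi\Big(\frac{x-\bar z}{a(\bar z)}\Big),
\]
and let $\alpha_z$ be the image of a measure $\alpha$ under $x\mapsto(x-\bar z)/a(\bar z)$.

If $\chi_z(x)>0$, Lemma \ref{l:geom}(ii) gives $x\in S'$ and $a(\bar z)\sim a(z)\sim a(x)$ uniformly. If $|h(x)|\le\ell$, it also shows that $S$ contains the ball of radius $3\ell a(x)/2$ about $x$. Substituting $z=x-a(x)y$, we see that $I_\ell^{-1}\int_S\chi_z(x)a(z)^{-d}\dd z$ is at most $1+o(1)$ everywhere, and equals $1+o(1)$ on $\{|h|\le\ell\}$. We may thus choose numbers $\zeta_m\to1$ such that
\[
\kappa(\mathrm{d}z):=\zeta_mI_\ell^{-1}\one_S(z)\,a(z)^{-d}\dd z\qquad\text{and}\qquad\psi(x):=\int\chi_z(x)\,\kappa(\mathrm{d}z)
\]
satisfy
\begin{equation}\label{e:psi}
0\le\psi\le\one_{S'},\qquad\sup_{|h|\le\ell}(1-\psi)\to0,\qquad\kappa\{z:\chi_z(x)>0\}\le(d+2)\one_{S'}(x).
\end{equation}
The last bound uses $|U|/I_\ell=d+1$. Finally, define
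\[
F(\alpha,\beta):=\int a(\bar z)^pJ_\ell(\alpha_z,\beta_z)\,\kappa(\mathrm{d}z),
\]
which is a finite sum. Let $F_n^{(1)}:=F(\eta_n,n\mu)$ and $F_n^{(2)}:=F(\eta_n,\eta_n')$.

\begin{lemma}\label{l:F}
For $i=1,2$ and every $\ell\in\N$, we have $F_n^{(i)}/b(t)\to c_\ell^{(i)}$ a.s.
\end{lemma}

\begin{proof}
Let $F_*:=F(P_u,\beta_*)$, where $\beta_*=\lambda$ if $i=1$ and $\beta_*=P_u'$ if $i=2$. By Lemma \ref{l:J}, \eqref{e:trap} and \eqref{e:psi}, the whole block is trapped:
\[
|F_n^{(i)}-F_*|\le C\ell a_t^p\big((P_v-P_u)(S')+(P_v'-P_u')(S')+(v-u)\mu(S')\big).
\]
We have $\lambda(S')\le C_\ell\Lambda$ and $v/u\to1$. By Proposition \ref{p:sums}, the right side is $o(A)$ a.s.

By Lemma \ref{l:geom}(ii), the density of $\lambda_z$ on $U$ equals $e^{-h(z)-\langle e(\bar z),y\rangle}+o(1)$, uniformly in $z\in S$. Rotate $e(\bar z)$ to the last coordinate axis, and couple the Poisson processes so that they share the minimum of their intensities. Lemma \ref{l:J} then gives $\E J_\ell((P_u)_z,(\beta_*)_z)=j_\ell^{(i)}(h(z))+o(1)$ uniformly. Hence $\E F_*=(c_\ell^{(i)}+o(1))b(t)$ by Lemma \ref{l:geom}(iv).

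Split the integral defining $F_*/a_t^p$ according to a cubic grid of side $a_t$. By Lemma \ref{l:geom}, at most $C_\ell\Lambda$ cubes meet $S$. Each resulting term depends only on the points within distance $C_\ell a_t$ of its cube, and by Lemma \ref{l:J} its moments are bounded uniformly in $m$. The terms can therefore be divided into a bounded number of classes of independent variables. Proposition \ref{p:sums} gives $F_*-\E F_*=o(A)$ a.s.
\end{proof}

\subsection{The unmatched mass}

We first construct a rule that spreads point masses into a density. Consider the maximal half-open dyadic cubes $Q$ whose side $\rho_Q$ is at most $(8\sqrt d)^{-1}\inf_Q(1+|x|)^{1-\tau}$. They partition $\R^d$. On each of them, $a\asymp\rho_Q$ and $V$ has bounded oscillation. Thus $\theta_Q:=\lambda(Q)$ satisfies $|h+\log\theta_Q|\le C_1$ on $Q$ for a constant $C_1$. By Lemma \ref{l:geom}(iii),
\begin{equation}\label{e:count}
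\#\{Q:k\le\log\theta_Q<k+1\}\le C\Lambda(1+|k|)^C .
\end{equation}
Call $Q$ \emph{dense} if $\theta_Q\ge1$, and \emph{sparse} otherwise.

Since $p>d$, we can fix
\[
\gamma\in(1/p,\,1/d).
\]
Bisect each dense cube $k_Q:=\lfloor\gamma\log_2\theta_Q\rfloor$ times, and call the resulting subcubes \emph{cells}. A cell $q\subset Q$ has $\lambda(q)\asymp\theta_Q^{1-\gamma d}\ge1$.

From one point of each sparse cube $Q$, run the flow $\Phi$ backwards until $h=-C_1$. The endpoint lies in a dense cube of $\lambda$-mass at most $e^{2C_1}$. \emph{Attach} $Q$ to the cell containing the endpoint. At most $C\Lambda$ cells receive cubes in this way, and they have $\lambda(q)\asymp1$ and side comparable to $a_t$. Let $\hat q$ be the union of $q$ and the cubes attached to it. The sets $\hat q$ partition $\R^d$.

Suppose that $Q$ is sparse and $\theta_Q\ge e^{-k}$. By \eqref{e:Y} and Lemma \ref{l:geom}(i), its path has length at most $Ca_t(1+k)^C$, and $\rho_Q$ is within a factor $C(1+k)^C$ of $a_t$. Comparing volumes, at most $C(1+k)^C$ such cubes are attached to a given cell. Therefore,
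\begin{equation}\label{e:pile}
\lambda\big((\hat q\setminus q)\cap\{|h|\ge H\}\big)\le Ce^{-H/2},\qquad H\ge0 .
\end{equation}
In particular, $\lambda(\hat q)\le C\lambda(q)$.

For a finite signed measure $\alpha$, let $M\alpha$ be obtained by spreading the mass $\alpha(\hat q)$ uniformly over $q$, for every cell $q$. For $x\in\hat q$, put $\delta(x):=\sup_{y\in q}|x-y|$. If $\alpha\ge0$, then by construction and by \eqref{e:hardy},
\begin{equation}\label{e:M}
W(\alpha,M\alpha)^p\le\int\delta^p\dd\alpha,\qquad\|M\alpha\|_*^p\le C\sum_{Q\text{ dense}}\ \sum_{q\subset Q}\rho_Q^p\,\alpha(\hat q)^p\lambda(q)^{1-p}.
\end{equation}
We also have $\delta\le Ca_t(1+|h|)^C\min\{1,e^{\gamma h}\}$. As $\gamma p>1$, Lemma \ref{l:geom}(iii) yields
\begin{equation}\label{e:delta}
\int_{\{|h|\ge H\}}(\delta/a_t)^k\dd\lambda\le C_k\Lambda e^{-cH},\qquad k\ge p,\ H\ge0 .
\end{equation}

The next lemma controls the mass far from height zero, simultaneously for all times in $[u,v]$.

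\begin{lemma}\label{l:far}
Fix $H\ge0$. For every $m$, let $w:\R^d\to[0,1]$ be a nonrandom Borel function vanishing on $\{|h|<H\}$. There are random variables $Z(w)$ such that
\[
\int w\delta^p\dd P_s+\|M(wP_s)-sw\mu\|_*^p\le Z(w)\qquad\text{for all }s\in[u,v].
\]
They satisfy $\limsup Z(w)/A\le Ce^{-cH}$ a.s., and $Z(w)/A$ is bounded in every $L^k$.
\end{lemma}

\begin{proof}
The first term is at most $\int w\delta^p\dd P_v$, which is handled by \eqref{e:delta} and Proposition \ref{p:sums}. For the second, linearity and the triangle inequality allow us to treat separately a weight $w$ supported on the sparse cubes and one supported on the dense cubes.

In the sparse case, \eqref{e:hardy} and Lemma \ref{l:geom} give $\|sw\mu\|_*^p\le CAe^{-cH}$. By \eqref{e:M},
\[
\|M(wP_s)\|_*^p\le Ca_t^p\sum_qP_v\big((\hat q\setminus q)\cap\{|h|\ge H\}\big)^p .
\]
This is a sum of at most $C\Lambda$ independent terms. By \eqref{e:pile}, each has $k$th moment at most $C_ke^{-H/2}$, so Proposition \ref{p:sums} applies.

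In the dense case, put $\Delta_s:=w(P_s-s\mu)$, so that
\[
M(wP_s)-sw\mu=M\Delta_s+s\big(M(w\mu)-w\mu\big).
\]
Fix a dense cube $Q$, write $\theta=\theta_Q$, and let $\mathcal D_j$ be its $j$th generation of dyadic subcubes, $0\le j\le k_Q$. For $q\in\mathcal D_j$, set $N_q:=\sup_{s\le v}|\Delta_s(q)|$. The process $\Delta_s(q)$ is a martingale, the cumulants of $\Delta_v(q)$ are at most $2\lambda(q)$, and $\lambda(q)\asymp\theta2^{-jd}\ge1$. Doob's inequality gives
\begin{equation}\label{e:doob}
\|N_q\|_{L^k}\le C_k(\theta2^{-jd})^{1/2}.
\end{equation}

Let $\varphi$ be a test function in the definition of $\|\cdot\|_*$, let $\varphi_q$ be its Lebesgue average over $q$, and put
\[
D_Q:=\int_Q\big(|\nabla\varphi|^r+|\varphi/a|^r\big)\dd\lambda .
\]
Lemma \ref{l:hardy}(i) gives $\sum_QD_Q\le C$. Writing $q^+$ for the parent of $q$, we have
\[
\int_Q\varphi\dd M\Delta_s=\varphi_Q\Delta_s(Q)+\sum_{j=1}^{k_Q}\sum_{q\in\mathcal D_j}(\varphi_q-\varphi_{q^+})\Delta_s(q).
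\]
The density of $\lambda$ is comparable to a constant on $Q$. Hence $|\varphi_Q|\le C\rho_Q(D_Q/\theta)^{1/r}$, and the Poincar\'e inequality gives
\[
\Big(\sum_{q\in\mathcal D_j}|\varphi_q-\varphi_{q^+}|^r\Big)^{1/r}\le C2^{-j}\rho_Q\Big(\frac{D_Q}{\theta2^{-jd}}\Big)^{1/r}.
\]
It also gives
\[
s\Big|\int_Q\varphi\dd\big(M(w\mu)-w\mu\big)\Big|\le2\sum_{q\in\mathcal D_{k_Q}}\int_q|\varphi-\varphi_q|\dd\lambda\le C2^{-k_Q}\rho_Q\theta^{1/p}D_Q^{1/r}.
\]
By H\"older's inequality, the total contribution of $Q$ is at most $C\,\Xi_QD_Q^{1/r}$, where
\[
\Xi_Q:=\rho_Q2^{-k_Q}\theta^{1/p}+\rho_Q\sum_{j=0}^{k_Q}2^{-j}(\theta2^{-jd})^{-1/r}\Big(\sum_{q\in\mathcal D_j}N_q^p\Big)^{1/p}.
\]
Consequently $\|M(wP_s)-sw\mu\|_*^p\le C\sum_Q\Xi_Q^p$, where the sum is over the dense cubes meeting $\{|h|\ge H\}$. The variables $\Xi_Q$ are independent and do not depend on $s$.

For $k\ge p$, Minkowski's inequality and \eqref{e:doob} bound the $L^k$ norm of the $j$th summand by $C_k\theta^{1/p-1/2}2^{j(d/2-1)}$. Since $d\ge2$ and $2^j\le\theta^{1/d}$, this is at most $C_k\theta^{1/p-1/d}$. Thus
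\[
\|\Xi_Q\|_{L^k}\le C_ka_t(1+\log\theta_Q)^C\,\theta_Q^{1/p-\gamma}.
\]
The last exponent is negative. By \eqref{e:count}, $\sum_Q\E(\Xi_Q/a_t)^{pk}\le C_k\Lambda e^{-cH}$ for every $k\in\N$, and Proposition \ref{p:sums} finishes the proof.
\end{proof}

The mass left over by the window problems depends on the sample. For it we need a bound that holds for all weights at once.

\begin{lemma}\label{l:near}
There is a constant $K_0$ with the following property. For each $K\ge K_0$ there are random variables $Z_K$ with $\limsup Z_K/A\le C/K$ a.s., such that
\[
\int G\delta^p\dd\alpha+\|M(G\alpha)\|_*^p\le CK^{p-1}a_t^p\int G^p\dd\alpha+Z_K
\]
for every measure $0\le\alpha\le P_v$ and every Borel function $0\le G\le\one_B$.
\end{lemma}

\begin{proof}
Young's inequality gives $G(\delta/a_t)^p\le K^{p-1}G^p+K^{-1}(\delta/a_t)^{pr}$. By \eqref{e:delta} and Proposition \ref{p:sums}, $\limsup\Lambda^{-1}\int(\delta/a_t)^{pr}\dd P_v\le C$ a.s. This deals with the first term.

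If $\hat q$ meets $B$, the cube containing $q$ has side comparable to $a_t$. Also $(G\alpha)(\hat q)^p\le P_v(\hat q)^{p-1}\int_{\hat q}G^p\dd\alpha$ by H\"older's inequality. So \eqref{e:M} gives
\[
\|M(G\alpha)\|_*^p\le Ca_t^p\Big(K^{p-1}\int G^p\dd\alpha+\sum_q\xi_q\Big),\qquad\xi_q:=P_v(\hat q)^p\lambda(q)^{1-p}\,\one\{P_v(\hat q)>K\lambda(q)\}.
\]
The $\xi_q$ are independent. Since $\lambda(q)\ge c$ and $\E e^{P_v(\hat q)}\le e^{C\lambda(q)}$, for large $K$ we have
\[
\E\xi_q^k\le C_ke^{-K\lambda(q)/2}\,\E e^{P_v(\hat q)}\le C_ke^{-K\lambda(q)/4}.
\]
A dense cube $Q$ contains at most $\theta_Q^{\gamma d}$ cells, each with $\lambda(q)\ge c\theta_Q^{1-\gamma d}$, and $\gamma d<1$. By \eqref{e:count}, $\sum_q\E\xi_q^k\le C_k\Lambda/K$. It remains to apply Proposition \ref{p:sums}.
\end{proof}

\subsection{Proof of Theorems \ref{t:one} and \ref{t:two}}

We treat both theorems together and omit the superscript $(i)$. Put $\alpha:=\eta_n$ and $s:=s_n$. In the one sample case, let $\beta:=n\mu$ and $s':=n$, and let $M'$ be the identity. In the two sample case, let $\beta:=\eta_n'$, $s':=s_n'$ and $M':=M$. Then $T_n=W(\alpha,\beta)^p$ and $F_n=F(\alpha,\beta)$. Only countably many almost sure statements are used below, and we work on their intersection.

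\medskip\noindent\emph{Step 1: a preliminary bound.}
Suppose that $s\in[u,v]$. By \eqref{e:M}, Lemma \ref{l:hardy}(ii) with $\nu_0=n\mu$, and the identity $\|\mu\|_*=0$,
\begin{equation}\label{e:apriori0}
W(\alpha,n\mu)\le\Big(\int\delta^p\dd P_s\Big)^{1/p}+p\|MP_s-s\mu\|_*\le(1+p)Z(1)^{1/p}.
\end{equation}
Here $Z(1)$ is given by Lemma \ref{l:far} with $H=0$ and $w\equiv1$. The same argument applies to the second sample. Therefore,
\begin{equation}\label{e:apriori}
\limsup A^{-1}\big(W(\alpha,n\mu)^p+W(\beta,n\mu)^p+T_n\big)\le C .
\end{equation}

\medskip\noindent\emph{Step 2: the lower bound.}
Let $\pi$ be an optimal coupling of $\alpha$ and $\beta$, and put $\pi_z:=\min\{\chi_z(x),\chi_z(y)\}\,\pi$. Its first marginal is $(\chi_z-g_z)\alpha$, where
\[
g_z(x):=\int\big(\chi_z(x)-\chi_z(y)\big)_+\,\pi(\mathrm{d}y\,|\,x)\le\frac{\one\{\chi_z(x)>0\}}{\ell a(\bar z)}\int|x-y|\,\pi(\mathrm{d}y\,|\,x).
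\]
The second marginal has the symmetric description. After rescaling, we obtain an admissible triple for $J_\ell(\alpha_z,\beta_z)$. By Jensen's inequality,
\[
a(\bar z)^pJ_\ell(\alpha_z,\beta_z)\le\int\Big(\chi_z(x)+\ell^{1-p}\one\{\chi_z(x)>0\}+\ell^{1-p}\one\{\chi_z(y)>0\}\Big)|x-y|^p\dd\pi .
\]
Integrating against $\kappa$ and using \eqref{e:psi} gives
\begin{equation}\label{e:lower}
F_n\le\big(1+2(d+2)\ell^{1-p}\big)T_n .
\end{equation}
In particular, $\limsup F_n/A\le C$, with $C$ independent of $\ell$.

\medskip\noindent\emph{Step 3: gluing the windows.}
For each of the finitely many points $\bar z$, choose a nearly optimal triple for $J_\ell(\alpha_z,\beta_z)$. Write it in the original coordinates as $(\pi_z,g_z,g_z')$. We choose the triples so that their costs, multiplied by $a(\bar z)^p$ and integrated against $\kappa$, total at most $F_n+A/m$. Set
\[
\pi:=\int\pi_z\,\kappa(\mathrm{d}z),\qquad G_0:=\int g_z\,\kappa(\mathrm{d}z),\qquad G_0':=\int g_z'\,\kappa(\mathrm{d}z).
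\]
The marginals of $\pi$ are $(\psi-G_0)\alpha$ and $(\psi-G_0')\beta$. By \eqref{e:psi} and H\"older's inequality, $G_0^p\le(d+2)^{p-1}\int g_z^p\,\kappa(\mathrm{d}z)$, and likewise for $G_0'$. As $a(\bar z)\asymp a_t$, we get
\begin{equation}\label{e:glue}
\int|x-y|^p\dd\pi+c\,\ell a_t^p\Big(\int G_0^p\dd\alpha+\int(G_0')^p\dd\beta\Big)\le F_n+A/m .
\end{equation}

Define
\[
w:=(1-\psi)\one\{|h|>\ell\},\qquad G:=G_0+(1-\psi)\one\{|h|\le\ell\},\qquad G':=G_0'+(1-\psi)\one\{|h|\le\ell\}.
\]
The function $w$ is nonrandom, and $0\le G,G'\le\one_B$. The parts of $\alpha$ and $\beta$ not used by $\pi$ are
\[
\alpha^\circ:=(w+G)\alpha\qquad\text{and}\qquad\beta^\circ:=(w+G')\beta ,
\]
and they have equal mass. By Proposition \ref{p:sums}, both $\alpha$ and $\beta$ give mass at most $C_\ell\Lambda$ to $\{|h|\le\ell\}$ for large $m$. Thus \eqref{e:psi}, \eqref{e:glue} and Step 2 imply
\begin{equation}\label{e:Gsmall}
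\limsup\Lambda^{-1}\Big(\int G^p\dd\alpha+\int(G')^p\dd\beta\Big)\le C/\ell .
\end{equation}

\medskip\noindent\emph{Step 4: absorbing the unmatched mass.}
Fix $\eps\in(0,1]$ and $K\ge K_0$, and put $\nu:=\eps n\mu\ge\eps\lambda$. The triangle inequality and Lemma \ref{l:hardy}(ii) give
\begin{equation}\label{e:absorb}
W(\alpha^\circ+\nu,\beta^\circ+\nu)\le W(\alpha^\circ,M\alpha^\circ)+W(\beta^\circ,M'\beta^\circ)+p\,\eps^{-1/r}\|M\alpha^\circ-M'\beta^\circ\|_* .
\end{equation}
We decompose
\[
M\alpha^\circ-M'\beta^\circ=\big[M(w\alpha)-sw\mu\big]-\big[M'(w\beta)-s'w\mu\big]+M(G\alpha)-M'(G'\beta)+(s-s')w\mu .
\]
Since $\|\mu\|_*=0$ and $0\le1-w\le\one_{S'}$, inequality \eqref{e:hardy} yields
\[
\|(s-s')w\mu\|_*^p=\|(s-s')(1-w)\mu\|_*^p\le C(v/u-1)^pa_t^p\lambda(S')=o(A).
\]

All terms involving $\alpha$, including the transport term in \eqref{e:absorb}, are bounded by \eqref{e:M}, Lemma \ref{l:far} with $H=\ell$, and Lemma \ref{l:near}. In the two sample case, the same bounds apply to $\beta$. In the one sample case, $W(\beta^\circ,M'\beta^\circ)$ and the second bracket vanish, while $\|G'\beta\|_*^p\le Ca_t^p\int(G')^p\dd\beta$ by \eqref{e:hardy}. Together with \eqref{e:Gsmall}, this shows that
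\[
\limsup A^{-1}W(\alpha^\circ+\nu,\beta^\circ+\nu)^p\le C\eps^{1-p}\big(e^{-c\ell}+K^{p-1}/\ell+1/K\big).
\]
For large $\ell$, choose $K=\ell^{1/p}$ and $\eps=\ell^{-1/p^2}$. The right side is then at most $C\eps$. Adding back the coupling $\pi$ and using \eqref{e:glue} and Lemma \ref{l:F}, we obtain
\begin{equation}\label{e:background}
\limsup\frac{W(\alpha+\nu,\beta+\nu)^p}{b(t)}\le c_\ell+C\eps .
\end{equation}

It remains to remove $\nu$. We have $W((1+\eps)\alpha,\alpha+\nu)\le\eps^{1/p}W(\alpha,n\mu)$, and likewise for $\beta$. Hence
\[
W(\alpha,\beta)\le W\big((1+\eps)\alpha,(1+\eps)\beta\big)\le W(\alpha+\nu,\beta+\nu)+\eps^{1/p}\big(W(\alpha,n\mu)+W(\beta,n\mu)\big).
\]
Combine this with \eqref{e:apriori} and \eqref{e:background} for an upper bound, and use \eqref{e:lower} and Lemma \ref{l:F} for a lower bound. Since $b(\log n)\sim b(t)$, almost surely, for all large $\ell$,
\begin{equation}\label{e:final}
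\frac{c_\ell}{1+2(d+2)\ell^{1-p}}\le\liminf_{n\to\infty}\frac{T_n}{b(\log n)}\le\limsup_{n\to\infty}\frac{T_n}{b(\log n)}\le\big(c_\ell^{1/p}+C\ell^{-1/p^3}\big)^p .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
The middle terms of \eqref{e:final} are finite by \eqref{e:apriori}, and they do not depend on $\ell$. Letting $\ell\to\infty$ shows that they are at least $\limsup_\ell c_\ell$ and at most $\liminf_\ell c_\ell$. So $c_\ell$ converges to a finite limit, and $T_n/b(\log n)$ converges to that limit almost surely.

The first inequality of \eqref{e:final} holds for every $\ell\in\N$, so the limit is positive if $c_1>0$. With positive probability, $\Pi^h$ has no point in $U$ while $\widetilde\Pi^h$ has one. On this event the only admissible coupling is $\pi=0$, and the window cost is positive in both cases. Hence $j_1^{(i)}>0$ everywhere, and $c_1>0$.

For convergence in $L^k$, it suffices to bound all moments of $T_n/A$. On the event $\{s_n,s_n'\in[u,v]\}$, this follows from \eqref{e:apriori0} and Lemma \ref{l:far}. The product coupling gives $\E T_n^{2k}\le C_kn^{2k}$, so the complementary event is negligible by \eqref{e:chernoff} and the Cauchy--Schwarz inequality.

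Finally, averaging an optimal matching over the second sample produces a coupling of $\eta_n$ and $n\mu$. Thus $\E T_n^{(1)}\le\E T_n^{(2)}$, and $c^{(1)}\le c^{(2)}$. The triangle inequality through $n\mu$ gives $c^{(2)}\le2^pc^{(1)}$. \qed

\end{document}
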